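\documentclass[12pt]{article}
\usepackage{a4,amsmath,amsthm,amsfonts,amssymb}
\numberwithin{equation}{section}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{lem}[thm]{LEMMA}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Ll}{{\mathcal L}}
\newcommand{\Hh}{{\mathcal H}}
\newcommand{\x}{{\bf x}}
\newcommand{\y}{{\bf y}}
\newcommand{\kk}{{\bf k}}
\newcommand{\xpp}{\x_\perp}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\rmd}{{\rm d}}
\newcommand{\Eddm}{E^{\rm DDM}}
\newcommand{\ED}{{\mathcal E}^{\rm DDM}_{B,Z}}
\newcommand{\Ec}{E^{\rm Q}_{\rm conf}}

\begin{document}

\title{\bf A short proof of the error bound for the discrete density matrix
theory of atoms in strong magnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider an atom in a homogeneous magnetic field, with all electrons in the
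lowest Landau band. Hainzl and Seiringer showed that its ground state energy is
given by a discrete density matrix (DDM) functional, up to an error of order
$\min\{Z^{17/15}B^{2/5},Z^{8/3}(1+[\ln(B/Z^3)]^2)\}$. We give a short,
self-contained proof of this theorem, for all values of the parameters and with
explicit constants. Both error terms follow from one inequality for the
indirect Coulomb energy, which is proved by Fourier transformation and the
Cauchy-Schwarz inequality. We need neither a minimizer of the functional, nor
the Lieb-Oxford inequality, nor the exchange estimate of Lieb, Solovej and
Yngvason.
\end{abstract}

\section{Introduction}

Lieb, Solovej and Yngvason \cite{LSY94} proved that the ground state energy of
a heavy atom in a field $B\gg Z^{4/3}$ is, to leading order, that of electrons
confined to the lowest Landau band. Hainzl and Seiringer \cite{HS01a} then
compared the confined energy with the minimum of a functional of
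one-dimensional density matrices, one for each angular momentum. Our purpose is
to give an elementary proof of their comparison theorem.

We use the units of \cite{HS01a}. For $N$ electrons, nuclear charge $Z>0$ and
magnetic field ${\bf B}=(0,0,B)$, $B>0$, the Hamiltonian is
\begin{equation}
H=\sum_{j=1}^N\left\{\left[\boldsymbol{\sigma}_j\cdot
\left(-i\nabla_j+\tfrac12{\bf B}\times\x_j\right)\right]^2
-\frac Z{|\x_j|}\right\}+\sum_{j<l}\frac1{|\x_j-\x_l|}.
\end{equation}
Write $\x=(\xpp,z)$, and let $(r,\varphi)$ be polar coordinates for $\xpp$. The
lowest Landau band $\Hh_0$ consists of the square integrable functions
\begin{equation}\label{band}
f(\x)=\sum_{m\geq0}\phi_m(\xpp)f_m(z),\qquad
\phi_m(\xpp)=\sqrt{\frac B{2\pi\, m!}}\left(\frac{Br^2}2\right)^{m/2}
e^{-im\varphi-Br^2/4},
\end{equation}
times a fixed spin-down spinor, which we omit. The $\phi_m$ are orthonormal,
$\sum_m|\phi_m|^2=B/2\pi$, and the Pauli kinetic energy acts on $\Hh_0$ as
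$-\partial_z^2$.

By a {\it confined state} we mean a normalized $\Psi\in\bigwedge^N\Hh_0$ for
which
\begin{equation}
p=\|\partial_{z_1}\Psi\|
\end{equation}
is finite. Note that $p>0$. We denote expectation values in $\Psi$ by
$\langle\,\cdot\,\rangle$ and the one-particle density by $\rho_\Psi$, so that
$\int\rho_\Psi=N$. With the positive definite form
$D(f,g)=\frac12\iint\overline{f(\x)}g(\y)|\x-\y|^{-1}\rmd\x\,\rmd\y$ we have
\begin{equation}\label{energy}
\langle H\rangle=Np^2-Z\int\frac{\rho_\Psi(\x)}{|\x|}\rmd\x
+D(\rho_\Psi,\rho_\Psi)-I_\Psi,
\end{equation}
where the {\it indirect energy} is defined by
\begin{equation}
I_\Psi=D(\rho_\Psi,\rho_\Psi)
-\Big\langle\sum_{j<l}|\x_j-\x_l|^{-1}\Big\rangle.
\end{equation}
The confined ground state energy $\Ec(N,Z,B)$ is the infimum of (\ref{energy})
over all confined states.\footnote{In \cite{HS01a} the projected Hamiltonian is
minimized over the whole Hilbert space, which gives $\min\{0,\Ec\}$. This is
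the same number, since Section \ref{upp} shows that $\Ec\leq0$.}

The {\it discrete density matrix functional} is defined on sequences
$\Gamma=(\Gamma_m)_{m\geq0}$ of operators on $\Ll^2(\R)$ with
\begin{equation}\label{adm}
0\leq\Gamma_m\leq1,\qquad\sum_m\Tr[(1-\partial_z^2)\Gamma_m]<\infty.
\end{equation}
In terms of the density
$\rho_\Gamma(\x)=\sum_m|\phi_m(\xpp)|^2\Gamma_m(z,z)$ it reads
\begin{equation}\label{ddm}
\ED[\Gamma]=\sum_m\Tr[-\partial_z^2\Gamma_m]
-Z\int\frac{\rho_\Gamma(\x)}{|\x|}\rmd\x+D(\rho_\Gamma,\rho_\Gamma).
\end{equation}
Integration over the perpendicular variables gives the form used in
\cite{HS01a}, with the potentials
\begin{equation}
V_m(z)=\int\frac{|\phi_m(\xpp)|^2}{|\x|}\rmd\xpp,\quad
V_{m,n}(z-z')=\iint\frac{|\phi_m(\xpp)|^2|\phi_n(\xpp')|^2}{|\x-\x'|}
\rmd\xpp\rmd\xpp'.
\end{equation}
Let $\Eddm(N,Z,B)$ be the infimum of (\ref{ddm}) subject to
$\sum_m\Tr[\Gamma_m]\leq N$. The choice $\Gamma=0$ shows that $\Eddm\leq0$.

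\begin{thm}[Relation of $\Eddm$ and $\Ec$]\label{main}
Let $N\geq1$ be an integer, let $Z,B>0$, and set
\begin{equation}\label{Lambda}
\Lambda=3+2\ln\left(1+\frac B{NZ^2}\right).
\end{equation}
Then
\begin{equation}\label{bound}
0\geq\Ec-\Eddm\geq
-\min\left\{10\,N^{14/15}Z^{1/5}B^{2/5},\ 2\,N^{5/3}Z\Lambda^2\right\}.
\end{equation}
In particular, $0\geq\Ec-\Eddm\geq-R_L$, where
\begin{equation}\label{rl}
R_L=c_\lambda\min\left\{Z^{17/15}B^{2/5},\
Z^{8/3}\left(1+[\ln(B/Z^3)]^2\right)\right\}
\end{equation}
and $c_\lambda$ depends only on $\lambda=N/Z$.
\end{thm}

The last assertion is Theorem 1.2 of \cite{HS01a}. It follows from
(\ref{bound}) by inserting $N=\lambda Z$ and
$\Lambda\leq3+2\ln(1+1/\lambda)+2|\ln(B/Z^3)|$.

In Section \ref{compar} we explain how our argument differs from the original
one and which ideas it borrows. Section \ref{prop} contains a priori bounds on
the density and the kinetic energy. The two inequalities in (\ref{bound}) are
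proved in Sections \ref{upp} and \ref{lower}. No result from the cited papers
is assumed.

\section{Comparison with the earlier proof}\label{compar}

The difficult part of Theorem \ref{main} is the lower bound. In \cite{HS01a} a
minimizer of $\ED$ is constructed, and the functional is linearized around it.
The two entries in (\ref{rl}) are then obtained by different methods. The first
comes from the Lieb-Oxford inequality \cite{LO81} and a Lieb-Thirring
inequality for the lowest Landau band. The second rests on the exchange
estimate of \cite{LSY94}. That estimate involves the minimizing density of
another functional, the DM functional, and its proof has to be carried over to
the DDM density. We know of no other proof of the full theorem. The sharper
exchange bounds in \cite{HS01b} concern only wave functions without
correlations between different angular momentum channels.

We make two changes. First, we use the many-body state itself to produce a
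trial sequence $\Gamma$, by averaging its density matrix over rotations around
the field axis. No minimizer is then needed, and it only remains to bound
$I_\Psi$.

Second, we bound $I_\Psi$ one Fourier mode at a time. For each mode there are
two immediate estimates. One says that a variance is nonnegative. The other
says that a large momentum transfer in the $z$-direction requires a large
momentum either before or after the transfer. Together they give Lemma
\ref{indirect}, an inequality that makes no reference to the magnetic field.
The two entries in (\ref{bound}) correspond to two values of a parameter in it.
This lemma is our main point, since it replaces both the Lieb-Oxford inequality
and the exchange estimate of \cite{LSY94}.

The other ideas are known. The variance estimate is the Fourier form of
Onsager's lemma \cite{O39} (see \cite{R20}, Sect.~2), and subtracting a Yukawa
potential is a standard way to apply it to Coulomb systems (see, e.g.,
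\cite{CLY88}). The form of $R_L$, and the use of the kinetic energy along the
field to control the indirect energy, go back to \cite{LSY94}. So do a priori
bounds of the type given in Section \ref{prop}. We derive them with the device
of Eden and Foias \cite{EF91}, who applied a one-dimensional Sobolev inequality
to the kernel of a density matrix. The upper bound is, as in \cite{HS01a}, a
case of Lieb's variational principle \cite{L81}, and we include Bach's proof
\cite{B92} of that case.

\section{Properties of confined states}\label{prop}

The one-particle density matrix of a confined state has the form
$\gamma=\sum_j\nu_j|u_j\rangle\langle u_j|$ with orthonormal $u_j\in\Hh_0$.
Here $\rho_\Psi=\sum_j\nu_j|u_j|^2$ and
\begin{equation}\label{gamma}
0<\nu_j\leq1,\qquad\sum_j\nu_j=N,\qquad
\sum_j\nu_j\|\partial_zu_j\|^2=Np^2,
\end{equation}
where $\nu_j\leq1$ is the Pauli principle.

\begin{lem}[Bounds on the density]\label{density}
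For every confined state,
\begin{equation}\label{dens}
\sup_z\int\rho_\Psi(\xpp,z)\rmd\xpp\leq Np,\qquad
\int\rho_\Psi^2\leq\frac B{2\pi}Np.
\end{equation}
\end{lem}

\begin{proof}
Let $f$ be as in (\ref{band}), with $\partial_zf\in\Ll^2$. Integrating
$(|f_m|^2)'$ from $z$ to $\pm\infty$ gives
$|f_m(z)|^2\leq\int_\R|f_mf_m'|$. Hence, by the Cauchy-Schwarz inequality,
\begin{equation}\label{sob}
\frac{2\pi}B|f(\x)|^2\leq\sum_m|f_m(z)|^2\leq\|f\|\,\|\partial_zf\|
\qquad\text{for all }\x.
\end{equation}
The sum in the middle equals $\int|f(\xpp,z)|^2\rmd\xpp$. Therefore
$\int\rho_\Psi\rmd\xpp\leq\sum_j\nu_j\|\partial_zu_j\|\leq Np$.

Next, apply (\ref{sob}) to $f^\y=\sum_{j\leq J}\nu_j\overline{u_j(\y)}\,u_j$ at
the point $\x=\y$, and integrate over $\y$. By Cauchy-Schwarz and the
orthonormality of the $u_j$,
\begin{align*}
\frac{2\pi}B\int\Big(\sum_{j\leq J}\nu_j|u_j(\y)|^2\Big)^2\rmd\y
&\leq\int\|f^\y\|\,\|\partial_zf^\y\|\,\rmd\y\\
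&\leq\Big(\sum_j\nu_j^2\Big)^{1/2}
\Big(\sum_j\nu_j^2\|\partial_zu_j\|^2\Big)^{1/2}\leq Np.
\end{align*}
Now let $J\to\infty$.
\end{proof}

\begin{lem}[Bounds on the kinetic energy]\label{kinetic}
For every confined state with $\langle H\rangle\leq0$,
\begin{equation}\label{pbound}
p\leq2\left(Z^3B/N\right)^{1/5}\qquad\text{and}\qquad p\leq Z\Lambda.
\end{equation}
\end{lem}

\begin{proof}
By (\ref{dens}), the charge $M(s)=\int_{|\x|<s}\rho_\Psi$ satisfies
\[
M(s)\leq\min\left\{(BNp\,s^3)^{1/2},\ 2Np\,s,\ N\right\},
\]
where the first entry comes from Cauchy-Schwarz. Since the repulsion is
positive, $Np^2\leq Z\int\rho_\Psi/|\x|=Z\int_0^\infty M(s)s^{-2}\rmd s$. For
$0<s_1\leq s_2$ we use the three bounds on $(0,s_1)$, $(s_1,s_2)$ and
$(s_2,\infty)$, respectively, and get
\begin{equation}
\frac{p^2}Z\leq2\left(\frac{Bp\,s_1}N\right)^{1/2}
+2p\ln\frac{s_2}{s_1}+\frac1{s_2}.
\end{equation}
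The choice $s_1=s_2=(N/(Bp))^{1/3}$ gives $p^5\leq27Z^3B/N$, and thus the first
claim. For the second, choose $s_2=1/p$ and $s_2/s_1=1+B/(Np^2)$. Then
$s_1\leq Np/B$, so
\[
p/Z\leq3+2\ln\left(1+B/(Np^2)\right).
\]
If $p\geq Z$, the right side is at most $\Lambda$. If $p<Z$, the claim holds
because $\Lambda\geq3$.
\end{proof}

\section{Upper bound to the QM energy}\label{upp}

Let $\Gamma$ satisfy (\ref{adm}) and $\sum_m\Tr[\Gamma_m]\leq N$. We have to
show that $\Ec\leq\ED[\Gamma]$. Diagonalizing each $\Gamma_m$, we obtain
orthonormal orbitals $v_j(\x)=\phi_{m_j}(\xpp)\chi_j(z)$ and occupation numbers
$\nu_j\in[0,1]$ with $\sum_j\nu_j\leq N$, such that
\begin{equation}\label{diag}
\ED[\Gamma]=\sum_j\nu_jh_j+\sum_{j,l}\nu_j\nu_lD_{jl}.
\end{equation}
Here $h_j=\|\chi_j'\|^2-Z\int V_{m_j}|\chi_j|^2$ and
$D_{jl}=D(|v_j|^2,|v_l|^2)\geq0$.

Both $V_m(z)$ and $V_{m,n}(z)$ are at most $\min\{2\sqrt B,1/|z|\}$. (For the
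first bound, use $|\phi_m|^2\leq B/2\pi$ within perpendicular distance
$B^{-1/2}$ of the singularity, and $\|\phi_m\|=1$ outside.) So the sums in
(\ref{diag}) converge absolutely, and we may assume that they are finite.

We may also assume that $\sum_j\nu_j=N$. Indeed, the missing charge can be
spread evenly over $N$ new orbitals in distinct unoccupied channels $m$, with
$\chi_j(z)=\varepsilon^{1/2}\chi(\varepsilon z)$ for a fixed normalized
$\chi\in C_0^\infty(\R)$. For these orbitals
$h_j\leq\varepsilon^2\|\chi'\|^2$ and
$D_{jl}\leq\frac12\|V_{m_j,m_l}\|_2\|\chi_j\|_4^2=O(\varepsilon^{1/2})$, so the
cost in energy can be made arbitrarily small.

Let $F(\nu)\leq\ED[\Gamma]$ be the right side of (\ref{diag}) without the terms
$j=l$ in the double sum. Since $N$ is an integer, if one occupation number
$\nu_j$ lies in $(0,1)$, so does another one, $\nu_l$. Replace them by
$\nu_j+t$ and $\nu_l-t$. Then $F$ is concave in $t$, because the coefficient of
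$t^2$ is $-2D_{jl}$. We can therefore move $t$, without increasing $F$, until
one of the two numbers reaches $0$ or $1$. After finitely many steps we arrive
at occupation numbers $\nu^*$ of which $N$ equal $1$ and the others vanish. The
Slater determinant of the occupied orbitals is a confined state, and its energy
is
\begin{equation}
F(\nu^*)-\sum_{j\neq l}\nu_j^*\nu_l^*\,
D(v_j\overline{v_l},v_j\overline{v_l})\leq F(\nu^*)\leq\ED[\Gamma].
\end{equation}
This proves $\Ec\leq\Eddm$.

\section{Lower bound to the QM energy}\label{lower}

We begin with the estimate on the indirect energy. It is not restricted to the
lowest Landau band.

\begin{lem}[Bound on the indirect energy]\label{indirect}
Let $\Psi\in\Ll^2(\R^{3N})$ be normalized and antisymmetric, with
$p=\|\partial_{z_1}\Psi\|<\infty$ and $\rho_\Psi\in\Ll^2(\R^3)$. Then, for all
$\mu>0$ and $K\geq N^{2/3}p$,
\begin{equation}\label{key}
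I_\Psi\leq\frac{2\pi}{\mu^2}\int\rho_\Psi^2
+2N\int_0^K\ln\left(1+\frac{\mu^2}{q^2}\right)\rmd q.
\end{equation}
\end{lem}

\begin{proof}
We split the Coulomb potential as
\begin{equation}
\frac1{|\x|}=\frac{e^{-\mu|\x|}}{|\x|}+\int w(\kk)e^{i\kk\cdot\x}\rmd\kk,
\qquad
w(\kk)=\frac1{2\pi^2}\left(\frac1{|\kk|^2}-\frac1{|\kk|^2+\mu^2}\right).
\end{equation}
The function $w$ is positive and integrable, and with $\kk=(\kk_\perp,q)$,
\begin{equation}\label{ell}
\int w(\kk_\perp,q)\rmd\kk_\perp=\frac{\ell(q)}{2\pi},\qquad
\ell(q)=\ln\left(1+\frac{\mu^2}{q^2}\right).
\end{equation}
The Yukawa potential is positive, so we may drop it from the repulsion. Its
integral is $4\pi/\mu^2$, so by Cauchy-Schwarz it contributes at most
$2\pi\mu^{-2}\int\rho_\Psi^2$ to $D(\rho_\Psi,\rho_\Psi)$. Thus
\begin{equation}\label{modes}
I_\Psi\leq\frac{2\pi}{\mu^2}\int\rho_\Psi^2+\frac12\int w(\kk)c(\kk)\rmd\kk,
\end{equation}
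where
\begin{equation}\label{c}
c(\kk)=\Big|\Big\langle\sum_je^{i\kk\cdot\x_j}\Big\rangle\Big|^2
-\sum_{j\neq l}\big\langle e^{i\kk\cdot(\x_j-\x_l)}\big\rangle.
\end{equation}

We estimate $c(\kk)$ in two ways. With $X=\sum_je^{i\kk\cdot\x_j}$,
\begin{equation}\label{low}
c(\kk)=N+|\langle X\rangle|^2-\langle|X|^2\rangle\leq N.
\end{equation}
For the second estimate, let $\widehat\Psi(s)\in\Ll^2(\R^{3N-1})$ be the
unitary Fourier transform of $\Psi$ in the variable $z_1$ alone, and put
$a(s)=\|\widehat\Psi(s)\|$. Then $\int a^2=1$ and $\int s^2a^2=p^2$. If
$\theta$ is a function of modulus one that does not depend on $z_1$,
Plancherel's theorem gives
\[
\big|\langle\theta e^{iqz_1}\rangle\big|
=\Big|\int\big\langle\widehat\Psi(s),\theta\widehat\Psi(s-q)\big\rangle
\rmd s\Big|\leq\int a(s)a(s-q)\rmd s\equiv g(q).
\]
Both $e^{i\kk\cdot\x_1}$ and $e^{i\kk\cdot(\x_1-\x_2)}$ are of the form
$\theta e^{iqz_1}$. Since $|\Psi|^2$ is symmetric and $g\leq1$, it follows that
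\begin{equation}\label{high}
c(\kk)\leq N^2g(q)^2+N(N-1)g(q)\leq2N^2g(q).
\end{equation}

By Cauchy-Schwarz, $\int_{|s|<t}a\leq\sqrt{2t}$ and
$\int_{|s|>t}a\leq p\sqrt{2/t}$ for all $t>0$. Taking $t=p$ gives
$\int a\leq\sqrt{8p}$. If $|s-s'|>K$, then $|s|>K/2$ or $|s'|>K/2$. Hence
\begin{equation}\label{tail}
\int_{|q|>K}g(q)\rmd q=\iint_{|s-s'|>K}a(s)a(s')\rmd s\,\rmd s'
\leq2\sqrt{8p}\,\frac{2p}{\sqrt K}\leq8\sqrt2\,\frac KN,
\end{equation}
where the last step is the assumption $K\geq N^{2/3}p$.

Now use (\ref{low}) for $|q|\leq K$ and (\ref{high}) for $|q|>K$. Since $\ell$
decreases in $|q|$, (\ref{ell}) and (\ref{tail}) give
\[
\frac12\int w(\kk)c(\kk)\rmd\kk
\leq\frac N{2\pi}\left(\int_0^K\ell(q)\rmd q+8\sqrt2\,K\ell(K)\right)
\leq\frac{1+8\sqrt2}{2\pi}\,N\int_0^K\ell(q)\rmd q.
\]
As $1+8\sqrt2<4\pi$, this proves (\ref{key}).
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{main}]
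Let $R$ denote the minimum in (\ref{bound}). We have to show that
$\langle H\rangle\geq\Eddm-R$ for every confined state $\Psi$. Since
$\Eddm\leq0$, we may assume that $\langle H\rangle\leq0$.

Expand the eigenfunctions of its density matrix $\gamma$ as
$u_j=\sum_m\phi_mu_{j,m}$, and let
\begin{equation}
\Gamma_m=\sum_j\nu_j|u_{j,m}\rangle\langle u_{j,m}|
\end{equation}
be the diagonal blocks of $\gamma$. From
$\langle\chi,\Gamma_m\chi\rangle=\langle\phi_m\chi,\gamma\,\phi_m\chi\rangle$
we see that $0\leq\Gamma_m\leq1$. By (\ref{gamma}), $\sum_m\Tr[\Gamma_m]=N$ and
$\sum_m\Tr[-\partial_z^2\Gamma_m]=Np^2$.

For $m\neq n$ the product $\phi_m\overline{\phi_n}$ has angular average zero,
so $\rho_\Gamma$ is the average of $\rho_\Psi$ over the rotations around the
$z$-axis. This averaging leaves the attraction unchanged. It does not increase
$D(\rho,\rho)$, which is convex and rotation invariant. Comparing
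(\ref{energy}) with (\ref{ddm}), we find
\begin{equation}\label{reduce}
\Eddm\leq\ED[\Gamma]\leq\langle H\rangle+I_\Psi.
\end{equation}

It remains to check that $I_\Psi\leq R$. By Lemma \ref{kinetic} we may take
$K=N^{2/3}Z\Lambda$ in Lemma \ref{indirect}. We have
$\int_0^K\ell=K\ell(K)+2\mu\arctan(K/\mu)$ and $\int_0^\infty\ell=\pi\mu$.
Together with Lemma \ref{density} this yields, for all $\mu>0$,
\begin{equation}\label{final}
I_\Psi\leq\frac{BNp}{\mu^2}
+2N\min\left\{\pi\mu,\ K\big(\ell(K)+2\big)\right\}.
\end{equation}
The choice $\mu=(Bp)^{1/3}$ and the first bound in (\ref{pbound}) give
\begin{equation}
I_\Psi\leq(1+2\pi)N(Bp)^{1/3}\leq10\,N^{14/15}Z^{1/5}B^{2/5}.
\end{equation}
For the choice $\mu=B^{1/2}$ we have $2\ell(K)\leq\Lambda-3$, because
$K^2\geq NZ^2$. Using $p\leq K$ and $\Lambda\geq3$, we get
\begin{equation}
I_\Psi\leq Np+NK(\Lambda+1)\leq2NK\Lambda=2\,N^{5/3}Z\Lambda^2.
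\end{equation}
This completes the proof of Theorem \ref{main}.
\end{proof}

\begin{rem}[Lower bound in terms of the DM energy]
As observed in \cite{HS01a}, $\ED$ is the restriction of the DM functional of
\cite{LSY94} to the operator valued functions
$\xpp\mapsto\sum_m|\phi_m(\xpp)|^2\Gamma_m$, so that $\Eddm\geq E^{\rm DM}$.
The argument above therefore also gives a short proof of the bound
$\Ec\geq E^{\rm DM}-R_L$ of Lieb, Solovej and Yngvason.
\end{rem}

\end{document}
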